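\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\demo}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Eq}{Eq}

\title{Orbit decidability and the conjugacy problem\\ for extensions of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an extension $1\to F\to G\to H\to 1$ in which $H$ has solvable conjugacy problem, Bogopolski, Martino and Ventura reduced the conjugacy problem for $G$ to orbit decidability of the action subgroup. They assumed that $F$ has solvable twisted conjugacy problem and that centralizers in $H$ are effectively virtually cyclic. We take $F$ to be any group hyperbolic relative to virtually polycyclic subgroups, with torsion and any number of ends allowed. We prove that the first assumption can then be dropped, and that the centralizers need only have computable generators and virtually polycyclic image in $\Out(F)$. The main step is a uniform solution of the conjugacy problem for all extensions of such groups $F$ by virtually polycyclic groups. Two examples show that neither the restriction on the centralizers nor the restriction on the kernel can be removed.
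\end{abstract}

\section{Introduction}

Let $1\to F\to G\to H\to 1$ be a short exact sequence of groups. Conjugation in $G$ induces a group $A_G\leqslant \Aut(F)$, called the \emph{action subgroup}. A subgroup $A\leqslant\Aut(F)$ is \emph{orbit decidable} if an algorithm tells, given $u,v\in F$, whether some element of $A$ sends $u$ to a conjugate of $v$. The \emph{twisted conjugacy problem} for $F$ asks, given $\varphi\in\Aut(F)$ and $u,v\in F$, whether $v=\varphi(x)^{-1}ux$ for some $x\in F$.

If $G$ has solvable conjugacy problem, then $A_G$ is orbit decidable. The main theorem of Bogopolski, Martino and Ventura \cite[Theorem 3.1]{BMV} is the converse, under three hypotheses: (i) $F$ has solvable twisted conjugacy problem; (ii) $H$ has solvable conjugacy problem; (iii) for $1\neq h\in H$, the subgroup $\langle h\rangle$ has finite index in $C_H(h)$, with computable coset representatives. As Sale \cite{Sale} points out, (iii) is rather restrictive. It excludes every $H$ containing $\Z^2$. Its purpose is to make the orbits of $C_H(h)$ on twisted conjugacy classes finite. Here we decide these orbits when they are infinite.

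Let $\RR$ be the class of groups which are hyperbolic relative to finitely many virtually polycyclic subgroups. It contains all the kernels for which (i) is verified in \cite{BMV}, namely the virtually free, virtually surface and virtually polycyclic groups. It also contains all hyperbolic groups, limit groups and lattices in rank one simple Lie groups. Our main result, Theorem~\ref{main}, says that for $F\in\RR$ hypothesis (i) can be omitted, and (iii) can be replaced by the following: $C_H(h)$ has a computable finite generating set, and its image in $\Out(F)$ is virtually polycyclic. When $F$ is free or free abelian, the last condition only says that the image has no non-abelian free subgroup, by the Tits alternative (see \cite[Section 6.1 and Question 5]{BMV}).

The theorem rests on Theorem~\ref{poly}, which solves the conjugacy problem and computes centralizers in every extension of a group in $\RR$ by a virtually polycyclic group. Among the earlier cases of this conjugacy problem are virtually polycyclic groups \cite{For,Rem}, the groups in $\RR$ themselves (Bumagin \cite{Bum}), and free-by-cyclic groups (Bogopolski, Martino, Maslakova and Ventura \cite{BMMV}, using Brinkmann's theorem \cite{Br}). The closest is a recent theorem of Martino \cite{Mar}, who treats cyclic extensions of one-ended torsion-free hyperbolic groups, announces the general torsion-free case, and asks about torsion. Questions 2 and 5 of \cite{BMV} are also special cases.

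One would like to go further, and either allow arbitrary centralizers or allow every kernel satisfying (i). We show that both statements are false. In particular, for arbitrary kernels, hypothesis (iii) cannot be weakened even to admit $H=\Z^2$.

To prove Theorem~\ref{poly}, we make a finite index subgroup of the extension act on a fine hyperbolic graph, so that the \emph{kernel} has finite edge stabilizers and the vertex stabilizers are simpler. We then solve the conjugacy problem by induction along such actions. The construction uses structure theorems of Guirardel and Levitt \cite{GL1,GL2}, Guirardel and Horbez \cite{GH}, and Dahmani and Li \cite{DL}. Its division into cases follows the treatment of a single automorphism by Dahmani and Krishna \cite{DK} and by Andrew, Guerch and Hughes \cite{AGH}.

Maps are written on the left. If a group $E$ acts on a set, $E_v$ is the stabilizer of $v$. Graphs may have multiple edges, and we subdivide to avoid inversions. An \emph{arc} is an embedded path and a \emph{circuit} is an embedded closed path. We write $|p|$ for the length of a path and $|u-v|$ for distance.

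Section~\ref{prelim} collects the preliminaries. Section~\ref{od} states the two theorems and deduces the first from the second. Section~\ref{alg} gives the algorithms for groups acting on fine graphs, and Section~\ref{constr} constructs the actions and proves Theorem~\ref{poly}. Sections~\ref{pos} and~\ref{neg} contain the positive consequences and the counterexamples, and Section~\ref{open} has two questions.

\section{Algorithmic and geometric preliminaries}\label{prelim}

As in \cite[Section 2]{BMV}, a short exact sequence is \emph{algorithmic} if one can operate in its three groups, and compute images and preimages under its two maps. Groups in $\RR$ are always given by finite presentations. To \emph{search} for an object is to test all candidates in parallel for a semi-decidable property. Examples of such properties are membership in a finitely generated subgroup, and being an isomorphism of finitely presented groups.

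Suppose that a subset of a group is known to be empty or a coset. To \emph{compute} it is to decide whether it is empty and, if it is not, to find one of its elements and finitely many generators of the subgroup. We consider two problems in a group $E$.

\begin{itemize}
\item The \textbf{transporter problem}: given $g,g'\in E$, compute $\Tr_E(g,g')=\{x\in E\mid x^{-1}gx=g'\}$.
\item The \textbf{equalizer problem}: given a virtually polycyclic group $D$, morphisms $\rho,\sigma\colon D\to E$ and $x\in E$, compute $\Eq(D,x)=\{d\in D\mid \rho(d)=x\sigma(d)\}$.
\end{itemize}
For $a\in D$ and $D'\leqslant D$ we have
\begin{equation}\label{red}
\Eq(D,x)\cap aD'=a\Eq\big(D',\rho(a)^{-1}x\sigma(a)\big).
\end{equation}
So we may replace $D$ by $D'$ whenever we know finitely many cosets of $D'$ covering all solutions.

Presentations of virtually polycyclic groups are recursively enumerable. In these groups there are uniform algorithms for membership, presentations of subgroups, intersections and centralizers \cite{BCRS}. Subgroups, conjugacy classes and double cosets are closed in the profinite topology \cite{For,LW,Rem}. Hence both problems are uniformly solvable in virtually polycyclic groups. For the second, intersect the graph of $\rho$ with a coset of the graph of $\sigma$.

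\begin{lem}\label{kernel}
Let $E$ be finitely presented, and let $\pi\colon E\to P$ be a morphism to a virtually polycyclic group, with kernel $F$. Let $V\leqslant E$ be given by finitely many generators. If $V\cap F$ is finitely generated, one can compute generators for it. From a finite presentation of $V\cap F$ one can compute one of $V$.
\end{lem}

\demo Present $\pi(V)$ on the given generators. Then $V\cap F$ is the normal closure in $V$ of the relators. Search for a finite set of their conjugates which contains the relators and generates a normal subgroup of $V$. The last assertion is the usual presentation of an extension. \qed

We use the following standard facts about $F\in\RR$; see \cite{Bow,Hru,Os1,Os2}. We call virtually polycyclic subgroups \emph{elementary}.

\begin{itemize}
\item[(R1)] The peripheral subgroups can, and will, be taken not virtually cyclic. They are then one-ended, and $\Aut(F)$ permutes their conjugates. An infinite elementary subgroup lies in a unique maximal one, which is its own normalizer. In any relatively hyperbolic group, finitely many conjugacy classes of maximal loxodromic virtually cyclic subgroups may be added to the peripheral structure.
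\item[(R2)] $F$ is finitely presented and has finitely many conjugacy classes of finite subgroups. Its centre $Z$ is finite unless $F$ is elementary, and $F/Z\in\RR$.
\item[(R3)] Relatively quasiconvex subgroups belong to $\RR$. They include vertex groups of splittings over elementary subgroups relative to the peripheral ones \cite{GL2}, fixed subgroups of automorphisms \cite{MO}, and normalizers of finite subgroups.
\item[(R4)] From a presentation of $F$ one can solve its word problem \cite[Section 6]{DG2} and find generators and presentations of its peripheral subgroups \cite[Theorem 3]{DG1}.
\end{itemize}

A graph is \emph{fine} if each edge lies in finitely many circuits of each length. We need the fact that Bowditch's definition of relative hyperbolicity does not depend on the graph.

\begin{lem}[{\cite[Section 4]{Bow}, \cite[Section 2]{MPW}}]\label{graph}
Let a finitely generated group $M$ be hyperbolic relative to finitely many infinite subgroups. Let $X$ be a connected cocompact $M$-graph with finite edge stabilizers. Suppose that $v\mapsto M_v$ is a bijection from the vertices with infinite stabilizer to the conjugates of the peripheral subgroups. Then $X$ is fine and hyperbolic.
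\end{lem}

For example, let $M$ be normal of finite index in a group $Q$ which permutes these conjugates. The lemma then applies to the Cayley graph of $Q$ coned off along their normalizers.

\section{Orbit decidability with large centralizers}\label{od}

\begin{thm}\label{main}
Let $1\to F\to G\to H\to 1$ be an algorithmic short exact sequence such that
\begin{itemize}
\item[(i$'$)] $F$ is hyperbolic relative to finitely many virtually polycyclic subgroups,
\item[(ii)] $H$ has solvable conjugacy problem, and
\item[(iii$'$)] for every $1\neq h\in H$, the image of $C_H(h)$ in $\Out(F)$ is virtually polycyclic, and a finite generating set of $C_H(h)$ can be computed from $h$.
\end{itemize}
Then $G$ has solvable conjugacy problem if and only if $A_G$ is orbit decidable.
\end{thm}

We deduce this from the following theorem, proved in Sections~\ref{alg} and~\ref{constr}.

\begin{thm}\label{poly}
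Let $F\in\RR$ be a normal subgroup of a group $E$, with $E/F$ virtually polycyclic. There is an algorithm which, given $g,g'\in E$, decides whether they are conjugate, and computes generators and a finite presentation of $C_E(g)$. It is uniform in finite presentations of $E$ and $F$ and in the inclusion map.
\end{thm}

\begin{prop}\label{affine}
Let $1\to F\to G\to H\to 1$ be algorithmic, with $F\in\RR$. Let $g=y_0,y_1,\dots,y_r\in G$ be given elements which satisfy $[g,y_i]\in F$ and generate a virtually polycyclic subgroup of $\Out(F)$. Then one can decide whether a given $g'\in gF$ is conjugate to $g$ in $\langle F,y_0,\dots,y_r\rangle$.
\end{prop}

\demo Search for a finite presentation, on letters $t_0,\dots,t_r$, of a virtually polycyclic group $P$ in which $t_0$ is central, such that each relator evaluated at the $y_i$ induces an inner automorphism of $F$. One exists by hypothesis. Let $\Lambda$ be the free group on the $t_i$ and the generators of $F$. It acts on $gF$ by conjugation, with $t_i$ acting as $y_i$.

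Let $Z$ be the centre of $F$, and let $E$ be the image of $\Lambda$ in $\Aut(F)\times P$. This is an extension of $F/Z\in\RR$ by $P$, and we can write down a finite presentation of it on the basis of $\Lambda$. The natural map from $gF$ to the fibre of $E$ over $t_0$ is $\Lambda$-equivariant, and its fibres are the cosets of $Z$. So Theorem~\ref{poly} decides whether $gZ$ and $g'Z$ are in the same orbit. If they are, we may assume $g'\in gZ$.

Let $B$ be the group of affine maps of $gZ$ induced by its stabilizer in $\Lambda$. This stabilizer is generated by $N=\ker(\Lambda\to E)$ and by lifts of generators of a centralizer in $E$, which we can compute. An element $n\in N$ centralizes $F$, so it acts as the translation by $[g,n]\in Z$. These translations form the smallest $\Lambda$-invariant subgroup of $Z$ containing those given by the relators of $E$. We can compute this subgroup, as $Z$ is finitely generated abelian. Thus we know generators of $B$.

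The linear part of $B$ is a quotient of a subgroup of $P$, so $B$ is virtually polycyclic. Regard $B$ as acting linearly on $Z\times\Z$, with $gZ=Z\times\{1\}$. The group $(Z\times\Z)\rtimes B$ is conjugacy separable, so two distinct $B$-orbits in $gZ$ remain distinct modulo $mZ$ for some $m$. Enumerating the orbit of $g$, while checking these finite quotients, decides whether it contains $g'$. \qed

\noindent{\it Proof of Theorem~\ref{main}.} The reduction to a centralizer is that of \cite{BMV}. Orbit decidability of $A_G$ is the same as deciding conjugacy in $G$ between elements of $F$. This gives one implication. For the other, let $g,g'\in G$. By (ii), either their images in $H$ are not conjugate, or we can conjugate $g'$ so that both have the same image $h$. If $h=1$, use orbit decidability. Otherwise, lift generators of $C_H(h)$ to $y_1,\dots,y_r\in G$. Every conjugator lies in $\langle F,y_1,\dots,y_r\rangle$, and Proposition~\ref{affine} applies. \qed

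\section{Algorithms for groups acting on fine graphs}\label{alg}

In this section and the next, $\pi\colon E\to P$ is an epimorphism onto a virtually polycyclic group, with kernel $F$. Subgroups of $E$ carry the restriction of $\pi$.

An $E$-graph is \emph{admissible} if it is connected, cocompact, fine and hyperbolic, and $F_e$ is finite for every edge $e$. Each $E_e$ is then virtually polycyclic. We say that $E$ has a \emph{hierarchy of height $0$} if it is virtually polycyclic. A \emph{hierarchy of height at most $m+1$} is an admissible graph together with hierarchies of height at most $m$ for its vertex stabilizers.

An admissible graph is \emph{effective} if:
\begin{itemize}
\item we know finite presentations of $E$ and of the stabilizers, and can solve the word problem in $E$;
\item we can decide equality of vertices and of edges, given as cosets of the stabilizers;
\item we know a hyperbolicity constant $\delta$, and can list the circuits of a given length through a given edge.
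\end{itemize}
A hierarchy is effective if all its graphs are.

The following observation will be used repeatedly.
\begin{itemize}
\item[$(*)$] Let $p,q$ be arcs with the same ends, and cut $q$ at the vertices it shares with $p$. Then each piece is an edge of $p$, or forms a circuit with a subpath of $p$.
\end{itemize}
Hence two vertices of a fine graph are joined by finitely many arcs of each length. In an effective graph we can list them, so we can compute distances and geodesics.

\subsection{Polycyclic subgroups}

Let $X$ be admissible. Call a morphism $\rho\colon D\to E$ \emph{elliptic} if $\rho(D)$ fixes a vertex. Call it \emph{axial} if $D=D_0\rtimes\langle t\rangle$, where $\rho(D_0)$ fixes a vertex $u$ and $\rho(t)$ is loxodromic. In that case $D$ acts on $\{\rho(t)^mu\mid m\in\Z\}$ by translations, so it fixes the two \emph{endpoints} of $\rho(t)$ in $\partial X$. Both properties pass to finite index subgroups.

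\begin{lem}\label{dyn}
(1) For $\xi\in\partial X$, the group $F_\xi$ is finite or has a finite index subgroup generated by a loxodromic element.

(2) If $D$ is virtually polycyclic, every morphism $D\to E$ is elliptic or axial on some finite index subgroup.
\end{lem}

\demo Let $b\colon E_\xi\to\mathbb R$ be the homogeneous Busemann quasimorphism. It is non-zero exactly on the loxodromic elements, and it is a morphism on amenable subgroups \cite[Section 3]{CCMT}. We claim that for every $R$ there is $\kappa(R)$ with the following property: for every finite set $S\subset E_\xi$ on which $|b|\leqslant R$, some edge $e$ has at most $\kappa(R)$ images under $S$.

Going far enough towards $\xi$, we find arbitrarily long geodesics whose points are moved at most $r$ by each $s\in S$, where the integer $r$ depends only on $R$ and $\delta$. Take one, $\gamma=[u,v]$, of length $2r+1$, and let $e$ be its middle edge. Consider the closed path formed by $[u,su]$, $s\gamma$, $[sv,v]$ and $\gamma^{-1}$. If $se$ is not in $\gamma$, it occurs once in this path, so it lies on a circuit contained in it. Apart from $se$, the first three parts lie in the two disjoint balls of radius $r$ about $su$ and $sv$. So this circuit, of length at most $6r+2$, contains an edge of $\gamma$. Fineness and cocompactness give the claim.

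The groups $F_e$ have bounded order, so $\{f\in F_\xi\mid |b(f)|\leqslant R\}$ is finite for every $R$. If $b$ vanishes on $F_\xi$, this group is finite. If $b(c)\neq0$ for some $c\in F_\xi$, one of these finite sets meets every coset of $\langle c\rangle$ in $F_\xi$. This proves (1).

As $D$ has no non-abelian free subgroup, it virtually fixes a point of $\partial X$ or has bounded orbits. Suppose that it fixes $\xi$. Two elements with the same value on an edge have the same value of $b$. By the claim, $b(D)\cap[-1,1]$ is finite, so $b(D)$ is cyclic. Now apply the claim to the ball of radius $\kappa(0)$ in the finitely generated group $D_0=\ker b|_D$. Two consecutive balls give the same set of images of $e$, so the orbit $D_0e$ is finite. Hence a characteristic finite index subgroup of $D_0$ fixes a vertex, and (2) follows in this case.

Suppose that orbits are bounded. We show that one is finite, by induction on the Hirsch length. We may assume that $D=D_1\rtimes\langle t\rangle$ and that $D_1$ has a finite orbit. The vertices and edges with finite $D_1$-orbit form a $D$-invariant subgraph, which contains all geodesics between its vertices. It is enough to find a finite $\langle t\rangle$-orbit in this subgraph, so we work there.

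Let $p$ be a path from a vertex $o$ to $to$, and assume that the $t^no$ are distinct. They lie in a tree of bounded depth formed by geodesics from $o$ to these points. So some vertex $v$ is joined to infinitely many points $t^{n_i}o$ by edge-disjoint arcs $q_i$ of bounded length. If $tv=v$ we are done. Otherwise, each path $q_i\cdot t^{n_i}p\cdot(tq_i)^{-1}$ contains one of finitely many arcs from $v$ to $tv$. Thus some edge $e$ lies on infinitely many of these paths, and therefore on infinitely many $t^{n_i}p$. A non-zero power of $t$ then fixes $e$. \qed

\subsection{Equalizers and transporters}

All algorithms in this subsection are uniform in the effective hierarchy.

\begin{prop}\label{eq}
If $E$ has an effective hierarchy, its equalizer problem is solvable.
\end{prop}

\demo We use induction on the height, and then on the Hirsch length of $D$. Height $0$ and finite $D$ are clear. Let $X$ be the top graph. Solving the problem in $P$ and using \eqref{red}, we may assume $\pi\rho=\pi\sigma$. Then $c(d)=\rho(d)\sigma(d)^{-1}$ lies in $F$, and we must solve $c(d)=x$.

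Recall from \cite[Chapter 5]{GdlH} that a sequence of points with
$$|o_{i-1}-o_{i+1}|\geqslant\max\{|o_{i-1}-o_i|,|o_i-o_{i+1}|\}+2\delta+1\quad\text{for all }i$$
satisfies $|o_i-o_j|\geqslant|i-j|$. If $s$ is loxodromic, the sequence $(s^{Ni}o)$ has this property for large $N$. If $s,s'$ are loxodromic with no common endpoint, so do the four sequences $\dots,s^{\pm2N}o,s^{\pm N}o,o,s'^{\pm N}o,s'^{\pm2N}o,\dots$. Only finitely many inequalities are involved. So both properties are semi-decidable. Verifying them gives explicit lower bounds for $|o-s^mo|$ and $|s^mo-s'^no|$, linear in $|m|$ and in $|m|+|n|$ respectively.

Search for a finite index subgroup of $D$, which we rename $D$, satisfying one of these semi-decidable conditions:
\begin{itemize}
\item[(a)] $\rho$ and $\sigma$ are elliptic;
\item[(b)] one of them is axial, and the other is elliptic, or is axial with no endpoint in common with the first;
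\item[(c)] some $z\in F$, trivial or loxodromic, centralizes $\rho(D)$, and $c(d)\in\langle z\rangle$ for each generator $d$ of $D$.
\end{itemize}
The search ends. Indeed, by Lemma~\ref{dyn}(2) we need only consider the case where $\rho(D)$ and $\sigma(D)$ fix a common point $\xi\in\partial X$. Both groups then normalize $F_\xi$, and $c(D)\subset F_\xi$. By Lemma~\ref{dyn}(1), $F_\xi$ has a characteristic finite index subgroup $\langle z\rangle$, with $z$ trivial or loxodromic. The group $D$ acts on the finite set $F_\xi/\langle z\rangle$ by $f\mapsto\rho(d)f\sigma(d)^{-1}$. A subgroup of index at most two in the stabilizer of the trivial coset satisfies (c).

In case (c), $c(d_1d_2)=\rho(d_1)c(d_2)\rho(d_1)^{-1}c(d_1)$ shows that $c$ is a morphism to $\langle z\rangle$. The lower bound lets us decide whether $x\in\langle z\rangle$, and what remains is a linear equation over $\Z$.

In case (b), exchanging $\rho$ with $\sigma$ and $x$ with $x^{-1}$ if necessary, let $\rho$ be axial with data $D_0,t,u$, and put $s=\rho(t)$. There is a vertex $v$ with $\sigma(D)v=\langle s'\rangle v$, where $s'$ is trivial, or is loxodromic with no endpoint in common with $s$. Let $d$ be a solution, with $d^{-1}\in t^mD_0$. Since $\rho(d^{-1})=\sigma(d^{-1})x^{-1}$, we have $|s^mu-s'^nv|=|x^{-1}u-v|$ for some $n$. This gives a computable bound on $|m|$. By \eqref{red} we may replace $D$ by $D_0$, which has smaller Hirsch length.

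In case (a), let $\rho(D)$ fix $u$ and $\sigma(D)$ fix $v$. We use induction on $|u-v|$. If $u=v$, either $xv\neq v$ and there is no solution, or the problem takes place in $E_v$, which has smaller height. Otherwise, let $e$ be the first edge of a geodesic from $u$ to $v$. A solution $d$ satisfies $\rho(d)v=xv$, so $\rho(d)e$ is the first edge of a geodesic from $u$ to $xv$. Thus $\rho(d)$ lies in one of finitely many known cosets $yE_e\subset E_u$. Each set $\rho^{-1}(yE_e)$ is computed by an equalizer problem in $E_u$, with source $D\times E_e$. So we may replace $D$ by $\rho^{-1}(E_e)$, and $u$ by the other end of $e$, which is closer to $v$. \qed

\begin{prop}\label{tr}
If $E$ has an effective hierarchy, one can compute $\Tr_E(g,g')$ whenever $\pi(g)=\pi(g')$ is central in $P$.
\end{prop}

\demo We use induction on the height. Let $X$ be the top graph.

\smallskip
\emph{Step 1. For $k,k'\in gF$ and vertices $w,w'$, we can compute}
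$$\Tr(k,k';w,w')=\{x\in\Tr_E(k,k')\mid xw'=w\}.$$
This set is empty unless $w$ and $w'$ are in the same orbit. After conjugating $k'$, we may therefore assume $w'=w$. Every solution sends $k'w$ to $kw$. If $k$ and $k'$ both fix $w$, use induction in $E_w$. If exactly one does, there is no solution. Otherwise, a solution sends the first edge $e$ of a chosen geodesic $[w,k'w]$ to one of finitely many known edges. So it lies in one of finitely many cosets $yE_e$. Put $k_1=y^{-1}ky$. For $d\in E_e$, the element $yd$ is a solution exactly when $d=(k_1^{-1}k')(k'^{-1}dk')$, and Proposition~\ref{eq} applies.

\smallskip
\emph{Step 2. A finite set of intermediate conjugates.} Choose a vertex $o$, and paths $p$ from $o$ to $go$ and $p'$ from $o$ to $g'o$, of length at most $\ell$. Using $\delta$, compute an integer $r\geqslant\ell$ such that an isometry moving both ends of a geodesic at most $\ell$ moves all its points at most $r$. Call an edge $e$ \emph{$k$-good} if $ke=e$, or $e$ and $ke$ lie on a common circuit of length at most $6r+2$.

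Fix representatives for the orbits of edges. Let $W$ be the set of their ends and of the vertices of $p$ and $p'$. Let $\Sigma$ consist of $g$, $g'$ and all $k\in gF$ for which some representative edge is $k$-good. Each set $yE_e\cap gF$ is empty or a coset of the finite group $F_e$, and can be found using $\pi$. Hence $\Sigma$ is finite and computable.

\smallskip
\emph{Step 3. Decomposing a conjugator.} Let $x\in\Tr_E(g,g')$. The subgraphs $\Gamma=\langle g\rangle p$ and $\Gamma'=x\langle g'\rangle p'$ are $g$-invariant. Inside either of them, every vertex is joined to its $g$-translate by a path of length at most $\ell$. Let $\gamma$ be a shortest path from $\Gamma$ to $\Gamma'$, with vertices $v_0,\dots,v_m$ and edges $e_1,\dots,e_m$. We claim that each $e_i$ is $g$-good.

Call the distance to $\Gamma$ the \emph{level}. It is $g$-invariant, equals $j$ at $v_j$, and is at least $m$ on $\Gamma'$. Put $j=\max\{i-1-r,0\}$. Go from $v_{i-1}$ back to $v_j$ along $\gamma$, cross to $gv_j$, and follow $g\gamma$ to $gv_{i-1}$. The crossing is made inside $\Gamma$ if $j=0$, and along a geodesic otherwise. This path has length at most $3r$ and stays in levels at most $i-1$. In the same way, using $j=\min\{i+r,m\}$ and $\Gamma'$, we join $v_i$ to $gv_i$ by a path of length at most $3r$ in levels at least $i$. The two paths are disjoint. If $ge_i\neq e_i$, arcs inside them form a circuit with $e_i$ and $ge_i$. This proves the claim.

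For $1\leqslant i\leqslant m$, choose $x_i\in E$ such that $x_i^{-1}e_i$ is a representative edge. Choose $x_0\in\langle g\rangle$ with $x_0^{-1}v_0\in p$, and $x_{m+1}\in x\langle g'\rangle$ with $x_{m+1}^{-1}v_m\in p'$. Put $k_i=x_i^{-1}gx_i$, so that $k_0=g$ and $k_{m+1}=g'$. As $\pi(g)$ is central, $k_i\in gF$, and the claim gives $k_i\in\Sigma$. Moreover,
$$x_i^{-1}x_{i+1}\in\Tr\big(k_i,k_{i+1};\,x_i^{-1}v_i,\,x_{i+1}^{-1}v_i\big)\qquad(0\leqslant i\leqslant m),$$
and both vertices here belong to $W$.

\smallskip
\emph{Step 4. Conclusion.} Form a finite labelled graph with vertex set $\Sigma$. For each non-empty set $\Tr(k,k';w,w')=Cy$ with $k,k'\in\Sigma$ and $w,w'\in W$, draw an edge labelled $y$ from $k$ to $k'$, and loops at $k$ labelled by generators of $C$. Add loops labelled $g$ at $g$ and $g'$ at $g'$. The label of any path from $g$ to $g'$ is a conjugator and, by Step 3, every conjugator is such a label. A spanning tree of the component of $g$ now computes $\Tr_E(g,g')$. \qed

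\subsection{Making a hierarchy effective}

The next lemma adapts the detection of hyperbolicity due to Gromov and Papasoglu \cite{Pap}, which is used for relatively hyperbolic groups in \cite{DG1}.

\begin{lem}\label{detect}
Suppose given $\pi$, a finite presentation of $E$, a solution to its word problem, and a cocompact $E$-graph $X$. Suppose that $X$ is described by its quotient graph of groups $\mathbb X$ and the natural map $\theta\colon\pi_1(\mathbb X)\to E$, that finite presentations of the stabilizers are known, and that the groups $F_e$ are finite and listed. There is a procedure which halts if and only if $X$ is admissible, and then makes $X$ effective.
\end{lem}

\demo Membership in $E_e$ is decidable, using $\pi$ and the list of elements of $F_e$. So equality of edges is decidable.

Search for closed paths $c_1,\dots,c_k$ in $X$, finitely generated subgroups $J_1,\dots,J_k$ of $E$, and an integer $C\geqslant 1$, subject to three conditions. The first is that $\theta$ induces an isomorphism from $\pi_1(\mathbb X)/\langle\!\langle c_1,\dots,c_k\rangle\!\rangle$ to $E$. This says that $X$ is connected, and becomes simply connected when a $2$-cell is attached along $yc_i$ for each coset $yJ_i$. The second is that $J_i$ fixes $c_i$ and has finite index in the stabilizer of each of its edges. Then each edge lies on finitely many cells, which we can list.

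Let $\ell=\max|c_i|$. By the planar separator theorem \cite{LT}, we can compute $m$ such that any planar graph with $a$ vertices and degree at most $\ell$ is cut into components of at most $m$ vertices by deleting at most $a/(4C)$ edges. Put $N=2C\ell(m+1)+1$. The third condition is that every closed path $p$ of area at most $N$ has area at most $C|p|$. It is enough to check this for boundaries of diagrams which are topological discs with at most $N$ cells. There are finitely many up to translation, so the condition is semi-decidable.

If $X$ is admissible, the search ends. Take for the $c_i$ representatives of the circuits up to a large enough length, for the $J_i$ their pointwise stabilizers, and for $C$ an isoperimetric constant.

Conversely, assume the three conditions. We show by induction on the area $a$ of a closed path $p$ that $a\leqslant2C|p|$. Cut the dual graph of a least area diagram as above. Let $\Pi$ be the union of the cells in one component, and let $\beta(\Pi)\leqslant\ell m$ be the number of their sides not glued to a cell of $\Pi$. Filling the holes of $\Pi$ gives a least area subdiagram $\Pi'$ of perimeter at most $\beta(\Pi)$. Remove from $\Pi'$ one cell with a side on its boundary. Induction then shows that $\Pi'$ has area at most $1+2C(\ell m+\ell)=N$. So $\Pi'$, and hence $\Pi$, has area at most $C\beta(\Pi)$. Summing over the components gives $a\leqslant C(|p|+a/(2C))$, as required.

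This inequality yields a hyperbolicity constant \cite[III.H.2.9]{BH}. A diagram for a circuit is a topological disc, so its cells are connected through shared edges. Hence $X$ is fine and we can list circuits. Finally, to decide whether two vertices are equal, find a path $p$ between them and test whether its sequence of edges bounds a diagram with at most $2C|p|$ cells. There are finitely many candidates, since every cell is linked to an edge of $p$ by a chain of cells sharing edges. \qed

Suppose from now on that $F\in\RR$. Call a subgroup of $F$ \emph{visible} if it is elementary, or is a vertex group of a splitting of $F$ as a finite graph of groups with finite edge groups. Call a hierarchy visible if each group occurring in it meets $F$ in a visible subgroup.

\begin{lem}\label{find}
There is a procedure which, given finite presentations of $E$ and $F$ and the inclusion map, searches for an effective hierarchy of $E$. It succeeds if $E$ has a visible hierarchy.
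\end{lem}

\demo The word problem in $E$ is solved by using those of $P$ and $F$. By (R4) and Lemma~\ref{detect}, the coned-off Cayley graph of $F$ gives an effective hierarchy for $F$. So Proposition~\ref{eq} computes the kernel of any morphism from a virtually polycyclic group to $F$. We can therefore enumerate the elementary subgroups of $F$, with presentations.

We can do the same for the other visible subgroups, which are finitely presented because $F$ is. Enumerate finite graphs of finitely presented groups with finite edge groups, together with isomorphisms from their fundamental groups to $F$, and keep those whose edge groups inject in $F$.

By Lemma~\ref{kernel}, we can now enumerate, with presentations, all subgroups of $E$ meeting $F$ in a visible subgroup. Enumerate all candidate hierarchies built from such subgroups. Run Lemma~\ref{detect} on their graphs, and verify that their bottom groups are virtually polycyclic. \qed

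We shall also need a variant of Kapovich's detection of quasiconvexity \cite{Kap}.

\begin{lem}\label{fix}
Given $\alpha\in\Aut(F)$ and generators of its fixed subgroup $K$, one can compute a finite presentation of $K$.
\end{lem}

\demo Let $X$ be the coned-off Cayley graph of $F$, made effective. Since $K$ is relatively quasiconvex, $X$ has a non-empty connected $K$-invariant subgraph $\Gamma$, cocompact under $K$, whose path metric satisfies $d_\Gamma(u,v)\leqslant\lambda|u-v|$ for some integer $\lambda$ \cite{MPW}. We search for such a pair $(\Gamma,\lambda)$. The candidates are the graphs $K\Gamma_0$, where $\Gamma_0$ is finite and connected and contains a vertex together with its images under the generators of $K$.

For a vertex or edge $v$ and $y\in F$, the set $K\cap yF_v$ is given by the equalizer problem $d=y^{-1}\alpha(y)\alpha(d)$ on $F_v$. So we can decide membership in a candidate $\Gamma$, and compute its quotient graph of groups.

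Compute $N$ such that paths of $X$ which are $N$-local $(\lambda,0)$-quasi-geodesics are quasi-geodesics with explicit constants \cite[Chapter 3]{CDP}. Verify the inequality $d_\Gamma(u,v)\leqslant\lambda|u-v|$ for the ends of every non-trivial arc of $\Gamma$ contained in a circuit of $X$ of length at most $2N$. Modulo $K$ there are finitely many such arcs. The correct pair passes this test.

For any pair which passes it, $(*)$ shows that the inequality holds whenever $d_\Gamma(u,v)\leqslant N$. Thus geodesics of $\Gamma$ are quasi-geodesics of $X$, and we obtain a hyperbolicity constant for $\Gamma$. Its fundamental group is then normally generated by the circuits up to a known length. Adding representatives of these circuits as relators to the fundamental group of the quotient graph of groups presents $K$. \qed

\section{Constructing the hierarchies}\label{constr}

\begin{thm}\label{hier}
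If $F\in\RR$, then $P$ has a finite index normal subgroup $P^0$ such that $\pi^{-1}(P^0)$ has a visible hierarchy.
\end{thm}

We shall use the following construction, which we call \emph{gluing}. Let $E$ act cocompactly on a tree $T$. For each $v$ in an invariant set of vertices, suppose given, equivariantly, an admissible $E_v$-graph $X_v$ in which the stabilizer of every edge at $v$ fixes a vertex. Replace $v$ by $X_v$, attach the edges at $v$ equivariantly to such fixed vertices, and then collapse all edges coming from $T$. The result is a connected cocompact $E$-graph made of copies of the $X_v$. The collapsed edges were separating, so each circuit lies in one copy. Hence this graph is fine and hyperbolic, and so it is admissible.

\subsection{The one-ended case}

\begin{prop}\label{one}
If $F\in\RR$ is one-ended, then $E$ has an admissible graph whose vertex stabilizers are virtually polycyclic.
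\end{prop}

\demo We may assume that $F$ is not elementary. Let $T$ be its canonical JSJ tree over elementary subgroups, relative to the peripheral subgroups; it may be a point. We use the following facts from \cite[Sections 3.3 and 4.1]{GL2}. The action on $T$ extends to $\Aut(F)$, and so to $E$. The groups $F_e$ are infinite and elementary. A non-elementary vertex group $F_v$ is of one of two kinds. If it is \emph{rigid}, the image of $E_v$ in $\Out(F_v)$ is finite. If it is \emph{quadratically hanging}, it maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold, and the incident edge groups are, up to commensurability, exactly the boundary subgroups.

We first refine $T$ at each quadratically hanging vertex $v$. Choose a characteristic finite index subgroup $S$ of $F_v$ which is the fundamental group of a compact orientable surface covering the orbifold. The virtually polycyclic group $E_v/S$ acts on this surface by mapping classes. By Ivanov's theory \cite{Iv}, it preserves a canonical reduction system of curves. Moreover, the stabilizer of each complementary piece acts on it through a group which is finite or virtually generated by a pseudo-Anosov class. The group $E_v$ acts on the tree dual to the lifts of the curves, and each incident edge group fixes a vertex there. Refine $T$ by these trees. The groups $F_e$ are still infinite and elementary.

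Now let $v$ be a vertex of the refined tree with $F_v$ non-elementary. We define a quotient $Q$ of $E_v$ and a finite index normal subgroup $M$ of $Q$.

If $v$ is rigid, let $Q$ and $M$ be the images of $E_v$ and $F_v$ in $\Aut(F_v)$. By (R1)--(R3), $M$ is hyperbolic relative to those maximal elementary subgroups which are not virtually cyclic or contain the image of an incident edge group.

If $v$ corresponds to a piece with fundamental group $S_v$, let $Q$ be the image of $E_v$ in $\Aut(S_v)$. Take $M=S_v$, or $M=S_v\rtimes_\psi\Z$ with $\psi$ pseudo-Anosov, according to the action on the piece. Then $M$ is hyperbolic relative to the normalizers of the boundary subgroups. In the second case this is Thurston's theorem \cite{Th}.

In all cases $F_v\to Q$ has finite kernel, and $Q$ preserves the peripheral structure of $M$. By Lemma~\ref{graph}, the coned-off Cayley graph $X_v$ of $Q$ is an admissible $E_v$-graph, and its vertex stabilizers in $F_v$ are elementary. Each incident $F_e$ fixes a unique vertex of $X_v$, which is therefore fixed by $E_e$.

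Let $X$ be obtained by gluing. A vertex of $X$ comes from a single vertex of some $X_v$, or from a connected union of collapsed edges. In the second case, adjacent edges have infinite $F$-stabilizers lying in a common elementary subgroup. So all these stabilizers lie in one maximal elementary subgroup of $F$. The $F$-stabilizer of the vertex normalizes this subgroup, hence is contained in it. Thus every $F_x$ is elementary, and every $E_x$ is virtually polycyclic. \qed

\subsection{The free product case}

Let $N=N_1*\dots*N_k*F_r$ be finitely generated, with $F_r$ free of rank $r$, and let $\FF$ be the \emph{free factor system} formed by the conjugates of the non-trivial groups $N_i$. It is \emph{non-sporadic} if $k+r\geqslant3$ or $(k,r)=(0,2)$. A \emph{proper free factor} of $(N,\FF)$ is a non-trivial vertex group, not in $\FF$, of a non-trivial free splitting in which the $N_i$ are elliptic. The group $\Out(N,\FF)$ consists of the outer automorphisms preserving the conjugacy class of each $N_i$. We collect the results we need from the literature.

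\begin{thm}[Guirardel--Horbez, Horbez, Dahmani--Li]\label{arat}
Let $\FF$ be non-sporadic, and let $A\leqslant\Out(N,\FF)$ be virtually polycyclic, with no finite orbit of conjugacy classes of proper free factors. After replacing $A$ by a finite index subgroup, the following hold.
\begin{itemize}
\item[(1)] $A=A_0\rtimes\langle\Phi\rangle$ with $\Phi$ fully irreducible. The preimage $\hat A\leqslant\Aut(N)$ acts by homotheties on an arational $\mathbb R$-tree $R$. The elements acting isometrically form the preimage $\hat A_0$ of $A_0$.
\item[(2)] $N$ acts on $R$ with trivial arc stabilizers. It has finitely many orbits of directions at branch points, and of points with non-trivial stabilizer. These stabilizers are the members of $\FF$ and possibly some infinite cyclic groups. Any arc is covered by finitely many $N$-translates of any non-degenerate arc.
\item[(3)] The preimage $M\leqslant\hat A$ of $\langle\Phi\rangle$ is hyperbolic relative to the groups $M_x$, for $x\in R$ with $N_x\neq1$.
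\end{itemize}
\end{thm}

Part (1) is \cite[Theorem 1 and Sections 6--7]{GH}. Part (2) is in \cite[Section 4]{Hor1} and \cite[Lemmas 4.6 and 4.9]{Hor2}. Part (3) is \cite[Corollary 2.3]{DL}, applied to a power of $\Phi$; see also \cite[Section 3.2]{AGH}.

In those references, the peripheral subgroups in (3) are the suspensions of the maximal subgroups growing polynomially on a Grushko tree of $(N,\FF)$. These maximal subgroups are the non-trivial $N_x$. Indeed, inverting $\Phi$ if necessary, it multiplies translation lengths in $R$ by some $\lambda>1$. So polynomially growing elements are elliptic in $R$, and a group of such elements fixes a point because arc stabilizers are trivial. Conversely, by (2), each non-trivial $N_x$ lies in $\FF$ or is cyclic with periodic conjugacy class.

The proof of the next proposition uses lifts of $A_0$ which fix an arc. This idea comes from the study of stabilizers of $\mathbb R$-trees by Guirardel and Levitt; see \cite[Section 6]{GH}.

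\begin{prop}\label{free}
In the situation of Theorem~\ref{arat}, after passing to a further finite index subgroup of $A$, the group $\hat A$ has a graph which is admissible for $\hat A\to A$. Each member of $\FF$ is the $N$-stabilizer of a unique vertex, and all other vertices have cyclic $N$-stabilizers.
\end{prop}

\demo Let $D\leqslant\hat A_0$ be the stabilizer of a direction at a branch point. Each element of $D$ fixes an initial arc in that direction. So $D\cap N=1$ and, by (2), $D$ maps isomorphically onto a finite index subgroup of $A_0$. In particular $D$ is finitely generated, so it fixes a non-degenerate arc $I$ pointwise. Replace $A_0$ by a characteristic finite index subgroup contained in the image of $D$, and shrink $A$ and $D$ accordingly. Then $\hat A=M\cdot nDn^{-1}$ for all $n\in N$.

Call a pair of distinct points of $R$ \emph{short} if it lies in some $nI$, with $n\in N$. Such a pair is fixed by $nDn^{-1}$. Therefore its $\hat A$-orbit equals its $M$-orbit.

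By (2), any two points of $R$ are joined by a finite chain of short pairs. Fix $o\in R$. Choose such chains from $o$ to its images under a finite generating set of $M$, and to representatives of the orbits of points with non-trivial $N$-stabilizer. Let $X$ be the graph whose edges are the $M$-translates of these finitely many pairs. It is connected, $M$-cocompact and $\hat A$-invariant.

An element of $M\setminus N$ is a homothety of ratio different from $1$, so it fixes at most one point. Hence no non-trivial element of $M$ fixes two vertices of $X$. Suppose that $N_x=1$ and $M_x\neq 1$. Then $M_x$ is infinite cyclic and meets every peripheral subgroup trivially. Any virtually cyclic subgroup containing it normalizes a non-trivial subgroup of it, and so fixes $x$. Thus $M_x$ is a maximal loxodromic subgroup.

Add these finitely many conjugacy classes of subgroups to the peripheral structure in (3), as (R1) allows. Lemma~\ref{graph} now shows that $X$ is fine and hyperbolic. Subdividing $X$ only adds vertices whose $N$-stabilizers have order at most two. \qed

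\subsection{The general case}

\noindent{\it Proof of Theorem~\ref{hier}.} Say that a subgroup is \emph{smaller} than $F$ if it is a vertex group of a non-trivial splitting of $F$ over finite groups. Such subgroups belong to $\RR$. By accessibility \cite{Dun} there is no infinite chain of successively smaller groups, so we may use induction. The case of elementary $F$ is trivial, and the one-ended case is Proposition~\ref{one}. Assume that $F$ has infinitely many ends.

It is enough to find, after replacing $P$ by a finite index subgroup, an admissible graph in which each $F_x$ is virtually cyclic or smaller than $F$. Indeed, induction then gives a suitable finite index subgroup of $\pi(E_x)$ for each $x$ in a finite set of orbit representatives. Subgroups of $P$ are closed in the profinite topology, so some finite index normal subgroup $P^0$ meets each $\pi(E_x)$ inside the given subgroup. Hierarchies restrict to finite index subgroups, so $\pi^{-1}(P^0)$ has a hierarchy. It is visible, because a splitting of a smaller group over finite groups refines to one of $F$.

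Let $k$ be the least order of a finite group over which $F$ splits. By accessibility, there is a minimal $F$-tree $T$ whose edge groups have order $k$ and whose vertex groups do not split over groups of order at most $k$. Any two such trees have the same elliptic subgroups. A \emph{cylinder} of $T$ is the fixed subtree of an edge group. The \emph{tree of cylinders} $T_c$ has a vertex for each cylinder and for each vertex of $T$ lying in at least two cylinders, with edges given by inclusion. It is minimal, possibly a point, and depends only on the elliptic subgroups of $T$ \cite{GL1}. Hence $E$ acts on $T_c$. We may assume that it acts trivially on $F\backslash T_c$.

If some edge of $T_c$ has finite $F$-stabilizer, collapse all the edges outside its orbit. The resulting tree is admissible, and its vertex groups in $F$ are smaller than $F$.

So assume that all edges of $T_c$ have infinite $F$-stabilizer. Let $v$ be the cylinder of an edge group $C$. Then $F_v=N_F(C)$, and the finitely generated group $N=F_v/C$ acts cocompactly on this cylinder with trivial edge stabilizers. Either the cylinder is $T$, or it has at least two vertices with infinite $N$-stabilizer. In both cases the action is non-trivial and $N$ is not virtually cyclic.

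The non-trivial vertex stabilizers of this action form a free factor system $\FF_0\neq\{N\}$. It is $E_v$-invariant, because automorphisms of $F$ preserve ellipticity in $T$. Among the free factor systems other than $\{N\}$ which lie above $\FF_0$ and have finite $E_v$-orbit, choose a maximal one, $\FF$. After shrinking $P$, the group $E_v$ maps to $\Out(N,\FF)$.

If $\FF$ is sporadic, then $N=N_1*N_2$ or $N=N_1*\Z$. The Bass--Serre tree of this splitting is invariant under $\Out(N,\FF)$, and we call it $X_v$. If $\FF$ is non-sporadic, maximality gives the hypothesis of Theorem~\ref{arat}. After shrinking $P$ again, let $X_v$ be given by Proposition~\ref{free}. Either way $X_v$ is an admissible $E_v$-graph, as $C$ is finite. For an edge $e$ of $T_c$ at $v$, the group $F_e/C$ is infinite and lies in a unique member of $\FF$. The corresponding vertex of $X_v$ is fixed by $E_e$.

Let $X$ be obtained by gluing along the orbit of $v$. To identify its stabilizers, make the same construction for $F$ alone, with a Grushko tree of $(N,\FF)$ in place of $X_v$. This gives a non-trivial cocompact $F$-tree $T'$ with finite edge groups. In both constructions, two edges at $v$ are attached to the same point exactly when they determine the same member of $\FF$. So each vertex of $X$ either has the same $F$-stabilizer as a vertex of $T'$, or has virtually cyclic $F$-stabilizer. This is what we needed. \qed

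It remains to pass from a finite index subgroup to the whole group. This is not possible for the conjugacy problem in general (see \cite[Section 4.1]{BMV}), and we use the computed centralizers to do it.

\medskip
\noindent{\it Proof of Theorem~\ref{poly}.} Solving the transporter problem in $P=E/F$, we may assume that $\pi(g)=\pi(g')$. Replacing $E$ by the preimage of $C_P(\pi(g))$, we may also assume that this element is central. By Theorem~\ref{hier} and Lemma~\ref{find}, a search finds a normal subgroup $E^0\geqslant F$ of finite index $n$, with an effective hierarchy.

The set $\Tr_E(g^n,g'^n)$ is the union of the sets $a\Tr_{E^0}(a^{-1}g^na,g'^n)$, over coset representatives $a$. So Proposition~\ref{tr} computes it. If it is empty, $g$ and $g'$ are not conjugate. Otherwise we may assume $g^n=g'^n=z$, and we know generators of $C=C_E(z)$. This group contains $g$, $g'$ and every conjugator between them.

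The group $K=C\cap F$ is the fixed subgroup of an automorphism of $F$. So $K\in\RR$, and Lemmas~\ref{kernel} and~\ref{fix} give a presentation of it. Put
$$\Omega=\{y\in gK\mid y^n=z\},\qquad L=K\rtimes\langle\tau\rangle,$$
where $\tau$ has order $n$ and acts on $K$ as $g$ does. The set $\Omega$ contains $g$ and $g'$, and $C$ acts on it by conjugation. The map $gk\mapsto\tau k$ identifies $\Omega$, $K$-equivariantly, with $\{y\in\tau K\mid y^n=1\}$. On $\tau K$, conjugacy under $L$ is the same as conjugacy under $K$.

By Lemma~\ref{graph}, the coned-off Cayley graph of $L$ shows that $L\in\RR$, and gives a visible hierarchy for $L\to\langle\tau\rangle$. By (R2), $\Omega$ consists of finitely many $K$-classes. By Lemma~\ref{find} and Proposition~\ref{tr}, we can decide equality of these classes and compute $C_L(\tau)$. This gives its finite index subgroup $C_K(g)$.

We can therefore compute the finite $C$-orbit of the $K$-class of $g$, and see whether it contains the class of $g'$. This decides conjugacy. Schreier's method gives generators for the stabilizer of the class of $g$. Multiply each by an element of $K$ so that it centralizes $g$. These elements and $C_K(g)$ generate $C_E(g)$, and Lemmas~\ref{kernel} and~\ref{fix} give a presentation. \qed

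\section{Positive results}\label{pos}

The first two corollaries answer Questions 2 and 5 of \cite{BMV}, with all of $\RR$ in place of hyperbolic groups and free groups respectively.

\begin{cor}
The twisted conjugacy problem is uniformly solvable in $\RR$, and finite presentations of fixed subgroups of automorphisms are computable.
\end{cor}

\demo Let $E=F\rtimes\langle t\rangle$, with $t^{-1}xt=\varphi(x)$. As in \cite[Proposition 4.1]{BMV}, $u$ and $v$ are $\varphi$-twisted conjugate exactly when $tu$ and $tv$ are conjugate in $E$. The fixed subgroup of $\varphi$ is $C_E(t)\cap F$. Apply Theorem~\ref{poly} and Lemmas~\ref{kernel} and~\ref{fix}. \qed

\begin{cor}
Let $F\in\RR$. Every finitely generated subgroup of $\Aut(F)$ with virtually polycyclic image in $\Out(F)$ is orbit decidable.
\end{cor}

\demo Let a free group $F_r$ act on $F$ through the given generators, and apply Proposition~\ref{affine} to $F\rtimes F_r$, with $g\in F$. \qed

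The next corollary contains \cite[Theorem 4.12]{BMV}. There the kernel is virtually free, virtually surface or virtually polycyclic, and the quotient is hyperbolic with finite centralizers of non-trivial torsion elements.

\begin{cor}
Let $1\to F\to G\to H\to1$ be exact, with $F,H\in\RR$. Suppose that non-trivial torsion elements of $H$ have virtually polycyclic centralizers. Then $G$ has solvable conjugacy problem if and only if $A_G$ is orbit decidable.
\end{cor}

\demo By (R1), elements of infinite order in $H$ also have virtually polycyclic centralizers. Theorem~\ref{poly}, applied to $H$ with trivial quotient, solves its conjugacy problem and computes its centralizers. So Theorem~\ref{main} applies. \qed

\section{Negative results}\label{neg}

\subsection{Arbitrary centralizers}

The condition on the image of $C_H(h)$ cannot be deleted from Theorem~\ref{main}, even when $F$ is free and $H$ is hyperbolic.

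\begin{prop}
There is a group $G=F_3\rtimes H$, with $H$ finitely generated and virtually free, such that $A_G$ is orbit decidable and $G$ has unsolvable conjugacy problem.
\end{prop}

\demo Let $B\leqslant\Aut(F_3)$ be the $14$-generated orbit undecidable subgroup of \cite[Corollary 7.2]{BMV}, which comes from Miller's groups. Put $H=(\langle c\mid c^2\rangle\times F_{14})*F_k$. Let $c$ act trivially, let $F_{14}$ map onto $B$, and let $F_k$ map onto $\Aut(F_3)$. Then $A_G=\Aut(F_3)$ is orbit decidable, by Whitehead's algorithm.

For $u,v\in F_3$, an element conjugating $cu$ to $cv$ maps into $C_H(c)=\langle c\rangle\times F_{14}$, and so commutes with $c$. It exists exactly when some element of $B$ sends $u$ to a conjugate of $v$. This is undecidable. \qed

\subsection{Arbitrary kernels}

Nor can (i$'$) be replaced by the original hypothesis (i).

\begin{prop}\label{counter}
There is an algorithmic short exact sequence $1\to F\to G\to\Z^2\to1$ in which $F$ is a countable abelian group with solvable twisted conjugacy problem, $A_G$ is orbit decidable, and $G$ has unsolvable conjugacy problem.
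\end{prop}

\demo Put $e_1=1$, and choose a uniformly computable, algebraically independent sequence $e_2,e_3,b_0,b_1,\dots$ in the ring $\Z_2$ of $2$-adic integers. To build one, treat each non-zero integer polynomial in turn, fixing finitely many more digits so that it cannot vanish. Let $i_1,i_2,\dots$ be a computable enumeration, without repetitions, of a non-recursive set $I\subset\mathbb N$.

Let $U$ be the $\Q$-vector space with basis $e_1,e_2,e_3$ and symbols $a_0,a_1,\dots$. List its triples of vectors as $\tau_1,\tau_2,\dots$, and put $\Lambda=\Z e_1+\Z e_2+\Z e_3$. At stage $s$, let $U_s$ be the quotient of $U$ by the relations imposed at earlier stages. Choose $w\in\Lambda$ with $w\equiv b_{i_s}\pmod{2^s}$ such that, in $U_s$, the vector $a_{i_s}-w$ is outside the span of $\tau_j$ for each $j\leqslant s$. This is possible: the vectors $a_{i_s}-w$ span a space of dimension four, so each $j$ excludes at most a proper affine subspace of $\Q\Lambda$. Impose the relation $a_{i_s}=w$. For $i\notin I$, give $a_i$ the value $b_i$.

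The $a_i$ are now uniformly computable $2$-adic integers, and the direct limit of the $U_s$ is identified with a subspace $V$ of $\Q_2$. The linear relations among the entries of $\tau_j$ in $V$ are those which hold in $U_j$. So we can compute the relations among any three vectors. On the other hand, $a_i\in\Lambda$ if and only if $i\in I$.

Let $W=V\cap\Z_2$ and $F=\Z x\oplus\Z y\oplus W$. This group is given in an algorithmic way, and membership in its $2$-generated subgroups is uniformly decidable.

Let $\varphi\in\Aut(F)$. It preserves $W$, the set of elements divisible by all powers of $3$. Since $2^kW=W\cap2^k\Z_2$, the restriction $\varphi|_W$ is $2$-adically continuous, so it is multiplication by $u=\varphi(e_1)$. Both $u$ and $ue_2$ lie in $V$, so algebraic independence forces $u\in\Q$. We can compute $u$.

Twisted conjugacy for $\varphi$ is congruence modulo $(\varphi-1)F$. If $u=1$, this subgroup is $2$-generated. If $u\neq1$, it is generated by two elements and a known subgroup $2^kW$, and $F/2^kW\cong\Z^2\oplus\Z/2^k$. So the twisted conjugacy problem for $F$ is solvable.

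Let $G=F\rtimes\langle s,t\rangle$, where $\langle s,t\rangle\cong\Z^2$, the subgroup $W$ is central, and
$$[x,s]=e_1,\qquad[y,s]=e_2,\qquad[x,t]=e_3,\qquad[y,t]=0.$$
The $A_G$-orbit of $mx+ny+w$ is a coset of $\langle me_1+ne_2,\,me_3\rangle$, so $A_G$ is orbit decidable. But the conjugacy class of $sx$ is the coset $sx\Lambda$. So $sx$ is conjugate to $sxa_i$ if and only if $i\in I$. \qed

\section{Open problems}\label{open}

\noindent{\bf Question 1.} Can the kernel in Proposition~\ref{counter} be finitely presented?

\smallskip\noindent{\it Commentary.} Our kernel is not finitely generated. By Theorem~\ref{poly}, any example lies outside $\RR$.

\medskip\noindent{\bf Question 2.} For a fixed group $E$ as in Theorem~\ref{poly}, with $F$ hyperbolic and $E/F$ abelian, is the conjugacy problem solvable in polynomial time?

\smallskip\noindent{\it Commentary.} Our algorithms use unbounded searches, and we obtain no estimate of their running time.

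\end{document}
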